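# Localizing Homology Classes: One Optimal Algorithm for Many Objective Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Freedman asked which notions of the size of a cycle can be minimized within a homology class. We determine the best approximation ratio for every objective function of bounded degree. This family includes the diameter, all monotone norms, the squared enclosing radius and the volume of the convex hull. We define a hierarchy of algorithms whose first level, for the diameter, is the search over metric balls. Under the non-uniform Exponential Time Hypothesis, level $O(\log^3N)$ on a space of $N$ points matches, within a factor $1+\epsilon$, the ratio of every polynomial-time algorithm. For the diameter we compute the optimal ratio: it is $2$ for geodesic distance in general complexes, $\sqrt2$ in Euclidean space, and $1$ when the 1-skeleton excludes a fixed minor.

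## 1 Introduction

A homology class records that a space has a hole, and a small representative cycle shows where the hole is. What "small" should mean depends on the application. Chen and Freedman [8] compared three meanings. Minimizing the volume or the diameter is NP-hard. The radius can be minimized by testing every geodesic ball, and this also approximates the diameter within a factor of 2. Later work has continued to treat objective functions one at a time. We take up two questions that it leaves open.

**Problem 1: General Objective Functions.** Given an objective function, how well can it be approximated, and by which algorithm? Testing balls is a crude strategy. The balls are listed without looking at the class, and the topology enters only through a yes-or-no test. We show that, with a suitable generalization of the notion of a ball, this strategy is nevertheless essentially optimal.

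**Problem 2: Diameter.** Can the factor 2 be improved, and how does the answer depend on the geometry? Can a homology basis of minimal total diameter be computed efficiently? The last question is posed in [8].

**Restrictions.** The algorithm works in every dimension and needs no embedding. Its optimality is conditional on a complexity hypothesis, and the optimal ratio is in general reached in quasi-polynomial time. Our objective functions depend on the set of positions that a cycle occupies. The hard instances place many vertices at the same position, and one vertex infinitely far away. In particular, the lower bound does not cover the volume of [8], which charges every simplex separately.

**Related Works.** Over $\mathbb Z_2$, the volume is NP-hard to approximate within any constant [9], and NP-hard to minimize even on surfaces [6]. Approximations in codimension one are given in [4]. Over $\mathbb Z$, linear programming suffices when the boundary matrix is totally unimodular [10]. Other tractable objectives include the bottleneck and lexicographic ones (see [7]) and the Euclidean radius in fixed dimension [11]. I know of no earlier result that determines the optimal ratio of localization for a general family of objectives.

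The form of our main theorem follows Raghavendra's theorem on constraint satisfaction [19]: any failure of one canonical algorithm is converted into a hardness result. Several ingredients are adapted from other areas.

- Our balls are containers in the sense of [3, 21], and the recursion defining them resembles Littlestone's dimension [16].
- Lemma 3.5 uses the conditioning argument of [18, 20].
- Lemma 3.6 adapts Marx's use of perfect hashing in monotone circuits [17].
- Encoding by conjunctions of random points is in the spirit of Umans [22].

Sources for the geometric arguments are given in Section 4.

**Contributions.** To an objective function on $N$ points and thresholds $t\le u$ we attach an integer $D(t,u)$, its *depth*.

- If a class has a cycle of cost at most $t$, then a cycle of cost at most $u$ can be found with $N^{O(D(t,u)+1)}$ cost evaluations and linear systems (Theorem 2.3).
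- Conversely, let the objective have bounded degree. Any algorithm for this task that is polynomial in the size of the complex needs a factor exponential in $D(t,(1+\epsilon)u)/\log^2N$, up to a polynomial in $N$ (Theorem 3.2). This is the main result, and it holds for each objective function individually.
- For the diameter, the only obstructions to approximation are large configurations resembling cross-polytopes. This gives the optimal ratio in general metrics, in each $\ell_p$, and in minor-free metrics (Section 4).
- With unit edge lengths, a basis of minimal total diameter can be computed in polynomial time in dimension one. In higher dimensions it is NP-hard to approximate below 2 (Theorem 4.5).

## 2 Localization

Homology is taken over $\mathbb Z_2$, in a fixed dimension $d\ge1$. We write $F+x$ for $F\cup\{x\}$, and $\log$ for the binary logarithm.

### 2.1 Objective Functions

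Let $X$ be a set of $N\ge2$ points. An *objective function* is a map $\operatorname{cost}:2^X\to\mathbb R_{\ge0}$ that is monotone under inclusion and vanishes on $\emptyset$.

An *instance over $X$* consists of a simplicial complex $K$, a placement $\pi:\operatorname{vert}(K)\to X\cup\{\infty\}$, and a $d$-cycle $z_0$ representing a class $h$. The cost of a cycle $z$ is $\operatorname{cost}(\pi(\operatorname{vert}z))$, and is infinite if $z$ has a vertex at $\infty$. Let $\operatorname{opt}$ be the least cost of a cycle in $h$. The setting of [8] is the case $X=\operatorname{vert}(K)$ with geodesic distance.

For $A\subseteq X$, let $K[A]$ be the subcomplex induced by the vertices placed in $A$. We say that $A$ *carries* $h$ if $K[A]$ contains a cycle of $h$. As in [8], one linear system decides this and produces the cycle: find a chain $c$ such that $z_0+\partial c$ vanishes outside $K[A]$.

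**Definition 2.1 (Degree).** An objective function has *degree $r$* if there is a family $\mathcal W$ of nonnegative weight functions such that, for all $S\subseteq X$,
$$\operatorname{cost}(S)=\max_{w\in\mathcal W}\ \sum_{T\subseteq S,\ 1\le|T|\le r}w(T).$$

This is the class MPH-$r$ of Feige et al. [13]. The family $\mathcal W$ may be exponentially large, and our algorithm never uses it. Here are some examples.

- **Degree 1:** total weight, any monotone norm of the weights, and any monotone submodular function, such as the measure of a neighborhood of $S$.
- **Degree 2:** the diameter, and the sum of pairwise distances. The squared Euclidean enclosing radius has degree 2 in every dimension, since it is the maximum of $\sum_{\{x,y\}\subseteq S}\lambda_x\lambda_y|x-y|^2$ over probability vectors $\lambda$.
- **Degree $m+1$:** the volume of the convex hull in $\mathbb R^m$. Take one weight function for each triangulation of the convex hull of a subset of $X$, with vertices in that subset.

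### 2.2 Depth and Balls

Fix $0\le t\le u$. Call a set *light* if its cost is at most $t$, and *heavy* if its cost exceeds $u$.

**Definition 2.2 (Depth).** A set $F\subseteq X$ is *$0$-deep* if it is light. It is *$(j+1)$-deep* if the *ball*
$$P_j(F)=\{x\in X: F+x\text{ is $j$-deep}\}$$
is heavy. The *depth* of a light set is the largest $j$ for which it is $j$-deep. The depth of $\emptyset$ is denoted $D(t,u)$.

We record two facts.

- **Fact 1:** Every subset of a $j$-deep set is $j$-deep. This follows from monotonicity, by induction on $j$.
- **Fact 2:** A $(j+1)$-deep set $F$ is $j$-deep, and $D(t,u)\le N$. Indeed, $P_j(F)$ is heavy and hence nonempty, so Fact 1 gives the first claim. Also, $P_j(F)$ cannot lie inside the light set $F$. Some proper superset of $F$ is therefore $j$-deep, and induction gives the second claim.

For the diameter, $P_0(\{p\})$ is the metric ball of radius $t$ about $p$. It is not heavy when $u=2t$, so $D(t,2t)\le1$. The next theorem thus contains the 2-approximation of [8] as its first level.

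**Theorem 2.3.** *Let $k\ge D(t,u)$. Given an instance with $\operatorname{opt}\le t$, we can find a cycle of $h$ of cost at most $u$ using $N^{O(k+1)}$ cost evaluations and linear systems. No assumption on the degree is needed.*

*Proof.* We claim that every light set $A$ lies in a non-heavy ball $P_j(F)$ with $|F|+j\le D(t,u)$.

Start with $F=\emptyset$, and let $j$ always denote the depth of the current set $F\subseteq A$. The ball $P_j(F)$ is not heavy, because $F$ is not $(j+1)$-deep. If it contains $A$, stop. Otherwise pick $x\in A\setminus P_j(F)$. The set $F+x$ is light but not $j$-deep, so its depth is less than $j$ by Fact 2. Replace $F$ by $F+x$. Each step decreases $j$ and does not increase $|F|+j$, which proves the claim.

Following the recursion, tabulate whether $F$ is $j$-deep for all $|F|+j\le k+1$. Then test whether each non-heavy ball with $|F|+j\le k$ carries $h$. By the claim, one of them contains the positions of an optimal cycle. Any cycle found in it has cost at most $u$. $\square$

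We call this algorithm *level $k$ of ball search*; see Appendix A.

Suppose that $k\ge D(t,\rho t)$ for all $t$. Then level $k$ is a $\rho$-approximation. For the diameter, try $t=0$ and each pairwise distance in increasing order. For integer-valued costs, binary search finds a $t$ at which the algorithm succeeds, such that either $t=0$ or it fails at $t-1$. In both cases $t\le\operatorname{opt}$.

## 3 Optimality Result

We now show that large depth is an obstruction to every algorithm. The reduction is from 3SAT, and we assume the non-uniform version of the hypothesis of Impagliazzo and Paturi [15].

**Hypothesis 3.1 (Non-uniform ETH).** There is $s\in(0,1)$ such that, for all sufficiently large $n$, no circuit of size at most $2^{sn}$ decides the satisfiability of 3-CNF formulas in $n$ variables.

**Theorem 3.2.** *Assume Hypothesis 3.1. For all $r,d,c\ge1$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $\operatorname{cost}$ have degree $r$, let $0\le t\le u$, and let $\Lambda\ge1$. Suppose that for every $m$, some circuit of size at most $\Lambda m^c$ distinguishes $\operatorname{opt}\le t$ from $\operatorname{opt}>u$ on instances over $X$ with at most $m$ simplices. Then*
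$$D\bigl(t,(1+\epsilon)u\bigr)\le C\log^2N\cdot\log(\Lambda N).$$
*It suffices that the circuits be correct when $K$ is homotopy equivalent to the $d$-sphere and has one vertex at $\infty$.*

The circuits may depend on the objective function in any way. Since the hard complexes have only one nontrivial class, the theorem also applies to finding the smallest class or an optimal basis.

**Corollary 3.3.** *Assume Hypothesis 3.1. Consider a family of integer-valued objective functions of degree $r$, each described by $N^{O(1)}$ bits and evaluable in polynomial time. Suppose that some polynomial-time algorithm, possibly randomized, is a $\rho$-approximation for all instances over this family. The ratio $\rho$ may depend on the member of the family. Then, for every fixed $\epsilon>0$, level $O(\log^3N)$ of ball search is a $(1+\epsilon)\rho$-approximation. It runs in time $N^{O(\log^3N)}|K|^{O(1)}$.*

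*Proof.* For each $t$, the algorithm distinguishes $\operatorname{opt}\le t$ from $\operatorname{opt}>\rho t$. Amplifying its success probability and fixing its random bits gives circuits as in Theorem 3.2, with $\Lambda=N^{O(1)}$. Now apply Theorem 2.3. $\square$

The proof of Theorem 3.2 rests on three constructions. For the rest of this section, depth refers to the thresholds $t$ and $(1+\epsilon)u$. Call a set *small* if its cost is at most $u$, and put
$$\gamma=\frac{\epsilon}{(1+\epsilon)r}.$$

### 3.1 From Depth to a Distribution

The degree is used only in the following lemma.

**Lemma 3.4.** *If $\operatorname{cost}(P)>(1+\epsilon)u$, there is a probability distribution $\nu_P$ on $P$ with $\nu_P(X\setminus B)\ge\gamma$ for every small set $B$.*

*Proof.* Let $w\in\mathcal W$ attain $\operatorname{cost}(P)$. Choose $T\subseteq P$ with probability $w(T)/\operatorname{cost}(P)$, and then a uniform point of $T$. For small $B$,
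$$\Pr[T\subseteq B]\le\frac{\operatorname{cost}(B)}{\operatorname{cost}(P)}\le\frac1{1+\epsilon}.$$
If $T\not\subseteq B$, the chosen point lies outside $B$ with probability at least $1/r$. $\square$

Large depth lets us grow a light set by many such random choices, but each choice depends on the earlier ones. The key step is to replace them by independent samples from a single distribution.

**Lemma 3.5.** *Let $k,J\ge1$ be integers. Suppose that $\emptyset$ is $D$-deep, where*
$$D\ge\frac4\gamma\,(Jk\ln N+3).$$
*Then there is a distribution $\nu$ on $X$ such that:*

1. *$\nu(X\setminus B)\ge\gamma/8$ for every small set $B$;*
2. *$k$ independent samples from $\nu$ form a light set with probability at least $N^{-2k/J}$.*

*Proof.* Generate $x_1,\dots,x_D$ so that $F_i=\{x_1,\dots,x_i\}$ is $(D-i)$-deep. Given $F_i$ with $i<D$, the ball $P=P_{D-i-1}(F_i)$ is heavy, and we draw $x_{i+1}$ from $\nu_P$. The final set $F_D$ is light.

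Fix a small set $B$, and let $Z_B$ count the indices $i$ with $x_i\notin B$. Given the past, each index is counted with probability at least $\gamma$. Hence $\mathbb E\,e^{-Z_B}\le(1-\gamma/2)^D\le e^{-\gamma D/2}$, and Markov's inequality gives
$$\Pr[Z_B\le\gamma D/4]\le e^{-\gamma D/4}\le\tfrac18N^{-Jk}.\tag{1}$$

Let $I_1,I_2,\dots$ be uniform in $\{1,\dots,D\}$, independent of each other and of the $x_i$. Put $y_j=x_{I_j}$. This sequence is exchangeable, so the conditional entropies
$$H_j=H(y_j\mid y_1,\dots,y_{j-1})$$
are nonincreasing. They lie in $[0,\ln N]$. By telescoping, some $v\in\{0,k,\dots,(J-1)k\}$ satisfies
$$H_{v+1}-H_{v+k+1}\le(\ln N)/J.$$

For a value $a$ of $(y_1,\dots,y_v)$, let $\mu_a$ be the conditional law of $(y_{v+1},\dots,y_{v+k})$. By exchangeability its $k$ marginals are equal; call them $\nu_a$. The chain rule gives
$$\mathbb E_a\,\mathrm{KL}\bigl(\mu_a\,\|\,\nu_a^{\otimes k}\bigr)=\sum_{i=1}^k(H_{v+1}-H_{v+i})\le\frac{k\ln N}{J}.$$
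With probability at least $1/2$, the divergence is at most twice this bound. The values $a$ of probability less than $N^{-v}/4$ have total probability at most $1/4$. So we can fix $a$ with
$$\Pr[a]\ge\tfrac14N^{-v}\qquad\text{and}\qquad \mathrm{KL}\bigl(\mu_a\,\|\,\nu_a^{\otimes k}\bigr)\le\frac{2k\ln N}{J}.$$
Set $\nu=\nu_a$.

For every small $B$, inequality (1) and the bound on $\Pr[a]$ give $\Pr[Z_B\le\gamma D/4\mid a]\le1/2$. Therefore
$$\nu(X\setminus B)=\mathbb E[Z_B/D\mid a]\ge\gamma/8.$$

Every tuple in the support of $\mu_a$ lies in a possible set $F_D$, and so is light. By Jensen's inequality,
$$\nu^{\otimes k}(\operatorname{supp}\mu_a)=\mathbb E_{y\sim\mu_a}\frac{\nu^{\otimes k}(y)}{\mu_a(y)}\ge e^{-\mathrm{KL}(\mu_a\|\nu^{\otimes k})}\ge N^{-2k/J}.\qquad\square$$

### 3.2 From 3SAT to a Monotone Formula

Let $\varphi$ be a 3-CNF formula with at least one clause and $n=qb$ variables. Divide the variables into $q$ blocks of $b$. Identify the assignments to a block with the integers $0\le a<2^b$. Introduce a Boolean variable $Y_{j,a}$ for each block $j$ and each assignment $a$.

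**Lemma 3.6.** *For every $L\ge2$ there is a monotone formula $\Psi_\varphi$ in the variables $Y_{j,a}$, of size at most $2^b(nL)^{O(q)}$ and computable in time polynomial in this bound, such that:*

1. *if $(a_1,\dots,a_q)$ satisfies $\varphi$ and every $Y_{j,a_j}$ is true, then $\Psi_\varphi$ is true;*
2. *if $\Psi_\varphi$ is true under a setting with at most $L$ true variables, then $\varphi$ is satisfiable.*

*Proof.* Let $\mathcal P$ be the set of the first $bL^2$ primes. Each is at most $(bL^2)^2$. Define
$$\Psi_\varphi=\bigwedge_{p\in\mathcal P}\ \bigvee_{e\in\mathbb Z_p^q}\ \bigwedge_{\text{clauses }\Gamma}\ \bigvee\bigl\{Y_{j,a}:a\equiv e_j\ (\mathrm{mod}\ p),\ \text{assigning $a$ to block $j$ satisfies }\Gamma\bigr\}.$$
An empty disjunction is false. The size bound is immediate. For the first property, take $e_j=a_j\bmod p$.

For the second, consider the at most $L$ distinct integers $a$ that occur in true variables. The product of their positive pairwise differences is less than $2^{bL^2}$, so it has fewer than $bL^2$ prime factors. Hence these integers are distinct modulo some $p\in\mathcal P$.

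Take a vector $e$ that makes the disjunction for this $p$ true. In each block $j$, at most one true variable $Y_{j,a}$ has $a\equiv e_j$. Assign that $a$ to the block if it exists, and assign the block arbitrarily otherwise. Every clause is then satisfied. $\square$

### 3.3 From a Monotone Formula to a Sphere

**Lemma 3.7.** *Let $\Psi$ be a monotone formula whose variables are the statements "$x\in A$", for $x\in X$, and let $o\in X$. We can construct in polynomial time a complex $K\simeq S^d$ of size $O_d(|\Psi|)$, and a placement with exactly one vertex at $\infty$, such that $A\subseteq X$ carries the nontrivial class if and only if $o\in A$ and $\Psi(A)$ is true.*

*Proof.* Build a graph $G$ with two terminals by recursion on $\Psi$:

- the variable "$x\in A$" becomes a path of two edges, with its middle vertex placed at $x$;
- the constant false becomes two isolated terminals;
- conjunction becomes series composition, and disjunction becomes parallel composition.

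Place every vertex other than the middle vertices at $o$. For $o\in A$, induction shows that the terminals are connected in $G[A]$ exactly when $\Psi(A)$ is true.

For $d=1$, let $K$ consist of the cone over $G$, with its apex at $\infty$, and one further edge $f$ joining the terminals. The cone is contractible. Thus $K\simeq S^1$, and a cycle is nontrivial exactly when it contains $f$. Such a cycle exists in $K[A]$ exactly when $G[A]$ connects the terminals.

For $d>1$, suspend this complex $d-1$ times and place the new vertices at $o$. If $o\in A$, passing to $K[A]$ commutes with suspension, and the claim follows from the naturality of the suspension isomorphism. If $o\notin A$, then $K[A]$ has no edges. $\square$

### 3.4 The Reduction

*Proof of Theorem 3.2.* Put $\eta=s/4$, and let $q$ be a large constant, fixed in step 4. Let $n=qb$ be a positive multiple of $q$, and define
$$\ell=\Bigl\lceil\frac{8(b+q)}\gamma\Bigr\rceil,\qquad k=q\ell+1,\qquad J=\Bigl\lceil\frac{2k\log N}{\eta n}\Bigr\rceil,\qquad L=N+n+1.$$
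Then $k=O(n)$ and $J=O(\log N)$. So there is a constant $C_1\ge1$ such that Lemma 3.5 applies whenever
$$C_1\,n\log^2N\le D\bigl(t,(1+\epsilon)u\bigr).\tag{2}$$
Assume (2), and let $\nu$ be the resulting distribution. Fact 2 gives $n\le N$. We build a circuit for 3SAT in $n$ variables.

1. **Tables.** A *table* consists of a point $o$ drawn from $\nu$ and, for each variable $Y_{j,a}$, a set $S_{j,a}$ formed by $\ell$ samples from $\nu$. All samples are independent. A table *serves* an assignment $(a_1,\dots,a_q)$ if
$$\{o\}\cup S_{1,a_1}\cup\dots\cup S_{q,a_q}$$
is light. By Lemma 3.5, a given assignment is served with probability at least $N^{-2k/J}\ge2^{-\eta n}$.

2. **Sound Tables.** Call a table *sound* if every small set contains $S_{j,a}$ for fewer than $L$ pairs $(j,a)$. A fixed small set contains each $S_{j,a}$ independently, with probability at most $e^{-\gamma\ell/8}\le e^{-b-q}$. It therefore contains at least $L$ of them with probability at most
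$$\bigl(q\,2^be^{-b-q}\bigr)^L\le2^{-L}.$$
There are at most $2^N$ small sets, so a table is unsound with probability at most $2^{-n-1}$.

   Consequently, a table is sound and serves a given assignment with probability at least $2^{-\eta n-1}$. Draw $\lceil n2^{\eta n+1}\rceil$ tables and discard the unsound ones. A given assignment remains unserved with probability at most $e^{-n}$. Since $2^ne^{-n}<1$, we can fix a collection of sound tables that together serve all assignments. This collection does not depend on $\varphi$.

3. **Instances.** Given $\varphi$ and a table, replace each $Y_{j,a}$ in $\Psi_\varphi$ by the conjunction "$S_{j,a}\subseteq A$", and apply Lemma 3.7 with the point $o$ of the table.

   If $\varphi$ is satisfiable, some table serves a satisfying assignment. Its instance has $\operatorname{opt}\le t$, by Lemma 3.6(1). If $\varphi$ is unsatisfiable, soundness and Lemma 3.6(2) show that no small set carries the class, so every instance has $\operatorname{opt}>u$. We can therefore decide $\varphi$ by running the assumed circuit on all the instances and accepting if any run reports $\operatorname{opt}\le t$.

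4. **Size.** Each instance has at most $m=2^{n/q}N^{O(q)}$ simplices. It is computed from $\varphi$ by a circuit of size $m^{c_0}$, where $c_0$ does not depend on $q$. Choose $q\ge(c+c_0)/\eta$. The whole circuit has size
$$O\bigl(n2^{\eta n}(\Lambda m^c+m^{c_0})\bigr)\le2^{sn/2}\,\Lambda N^{O(1)}.$$

By Hypothesis 3.1, either $n$ is bounded by a constant or $2^{sn/2}\le\Lambda N^{O(1)}$. Thus every positive multiple $n$ of $q$ that satisfies (2) is $O(\log(\Lambda N))$. The least positive multiple that violates (2) is then also $O(\log(\Lambda N))$, which gives the stated bound. $\square$

## 4 Diameter

Let $X$ now be a metric space, and let the cost be the diameter. Definition 2.2 becomes simple: $F$ is $(j+1)$-deep exactly when there are points $x,x'$ with $\operatorname{dist}(x,x')>u$ such that both $F+x$ and $F+x'$ are $j$-deep. The reductions in this section run in polynomial time and use no vertex at $\infty$.

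### 4.1 Crosses

**Definition 4.1 (Cross).** Let $\rho\ge1$. A *$\rho$-cross* of order $k$ at scale $t$ is a set of $k$ disjoint pairs $\{a_i,b_i\}$ such that $\operatorname{dist}(a_i,b_i)>\rho t$ for all $i$, while every other distance among the $2k$ points is at most $t$.

**Theorem 4.2.**

1. *If $X$ has no $\rho$-cross of order greater than $k$, then $D(t,\rho t)\le2k\log N$ for all $t$.*
2. *Given a $\rho$-cross of order $n+1$ at scale $t$, 3SAT in $n$ variables reduces in polynomial time to distinguishing $\operatorname{opt}\le t$ from $\operatorname{opt}>\rho t$. The complex is homotopy equivalent to $S^d$ and is placed on the points of the cross.*

*Proof.* (1) We count crosses, much as shattered sets are counted in [2]. For a light set $F$, let $\mathcal I(F)$ be the family of $\rho$-crosses at scale $t$, including the empty one, whose points are within distance $t$ of every point of $F$. We claim that $|\mathcal I(F)|\ge2^j$ whenever $F$ is $j$-deep. This is clear for $j=0$.

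Let $F$ be $(j+1)$-deep, with witnesses $x,x'$. Both $\mathcal I(F+x)$ and $\mathcal I(F+x')$ are contained in $\mathcal I(F)$. If a cross belongs to both, then adding the pair $\{x,x'\}$ gives a member of $\mathcal I(F)$ that belongs to neither. This map is injective, so
$$|\mathcal I(F)|\ge|\mathcal I(F+x)|+|\mathcal I(F+x')|\ge2^{j+1}.$$
The claim follows. Finally, $|\mathcal I(\emptyset)|\le N^{2k}$.

(2) Represent the $i$th variable by $a_i$ and its negation by $b_i$. Take a triangulated $d$-sphere of polynomial size with one chosen facet for each clause, these facets being vertex-disjoint. Place all its vertices at $a_{n+1}$.

For each clause $\Gamma$, let $\Delta_\Gamma$ be a simplex with one new vertex placed at each literal of $\Gamma$. Replace the chosen facet $\sigma_\Gamma$ by the join $\partial\sigma_\Gamma*\Delta_\Gamma$. These joins are contractible, so the resulting complex $K$ is homotopy equivalent to $S^d$.

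If $A$ contains $a_{n+1}$ and a literal of every clause, the inclusion $K[A]\to K$ is a homotopy equivalence. If $A$ contains no literal of some clause $\Gamma$, then $K[A]$ lies in the complex obtained by deleting the vertices of $\Delta_\Gamma$, which is contractible.

Hence a satisfying assignment gives a nontrivial cycle of diameter at most $t$. Conversely, a nontrivial cycle of diameter at most $\rho t$ meets every clause and contains no complementary literals, so it gives a satisfying assignment. $\square$

For a class of metric spaces, let $\rho^*$ be the infimum of those $\rho\ge1$ for which its $\rho$-crosses have bounded order. Every ratio above $\rho^*$ is achieved in time $N^{O(\log N)}|K|^{O(1)}$. Every ratio in $[1,\rho^*)$ is NP-hard, provided the crosses can be constructed in polynomial time.

**Corollary 4.3.** *Let $1\le p\le\infty$ and $\rho_p=\max\{2^{1/p},2^{1-1/p}\}$. For points in $\ell_p$ spaces of unrestricted dimension, level $O(\log N)$ of ball search is a $\rho_p$-approximation. Every smaller constant ratio is NP-hard.*

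*Proof.* Write $\rho_p=2^{1/\alpha}$. Any four points of $\ell_p$ satisfy Enflo's roundness inequality [12] with exponent $\alpha$:
$$\|a_1-b_1\|^\alpha+\|a_2-b_2\|^\alpha\le\sum_{x\in\{a_1,b_1\}}\ \sum_{y\in\{a_2,b_2\}}\|x-y\|^\alpha.$$
To see this, let $s_1,\dots,s_4$ be the consecutive sides of the quadrilateral. Its diagonals are $(s_1+s_2-s_3-s_4)/2$ and $(s_2+s_3-s_1-s_4)/2$. This linear map has norm at most 1 on $\ell_1(\ell_1)$, $\ell_2(\ell_2)$ and $\ell_1(\ell_\infty)$, and interpolation gives the inequality.

A $\rho_p$-cross of order 2 would make the left side greater than $4t^\alpha$ and the right side at most $4t^\alpha$. So Theorem 4.2(1) applies with $k=1$.

For $1\le\rho<\rho_p$ there are explicit $\rho$-crosses of every order. If $p\ge2$, take the pairs $\pm e_i$ of unit coordinate vectors. If $p\le2$, take the rows of a Sylvester–Hadamard matrix and their negatives. $\square$

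### 4.2 Polynomial Cases

In two important settings the depth is bounded by a constant. The first proof uses the growth of enclosing balls, familiar from the theory of coresets. Afshani and Hatami [1] obtained the same factor $\sqrt2+\epsilon$ for a related problem on subsets of given diameter.

**Theorem 4.4.** *Fix $\epsilon>0$. The minimal diameter of a cycle in a given class can be approximated in polynomial time:*

1. *within $\sqrt2+\epsilon$, in Euclidean space of any dimension;*
2. *within $1+\epsilon$, for geodesic distance with arbitrary positive edge lengths, when the 1-skeleton is connected and excludes a fixed minor.*

The second case includes connected triangulated surfaces of bounded genus.

*Proof.* Since $D(0,0)\le1$, we may assume $t>0$.

(1) Let $u=(\sqrt2+\epsilon)t$ and $D=D(t,u)$. If the smallest ball enclosing $F$ has center $c$ and radius $R$, then $c$ is a convex combination of points of $F$ on its boundary. Consequently, for every point $y$,
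$$\max_{x\in F}|y-x|^2\ge R^2+|y-c|^2.\tag{3}$$

We construct $(D-i)$-deep sets $F_i=\{x_1,\dots,x_i\}$, with enclosing centers $c_i$ and radii $R_i$. Let $x_1$ be either witness for $\emptyset$. For $1\le i<D$, one of the two witnesses for $F_i$ is farther than $u/2$ from $c_i$. Take it as $x_{i+1}$.

This point is within distance $t$ of all of $F_i$, so (3) gives $R_i^2\le t^2-u^2/4\le t^2/2$. Hence $|x_{i+1}-c_i|>R_i+\epsilon t/2$.

If $|c_{i+1}-c_i|\ge\epsilon t/4$, then (3) gives
$$R_{i+1}^2\ge R_i^2+\epsilon^2t^2/16.$$
Otherwise the triangle inequality gives $R_{i+1}\ge R_i+\epsilon t/4$, and the same bound holds. Since $R_D\le t$, we obtain $D\le1+16/\epsilon^2$.

(2) An *$\epsilon$-ladder* of width $t$ is a sequence of pairs $(x_i,p_i)$ with $\operatorname{dist}(p_i,x_i)>(1+\epsilon)t$ for all $i$, and $\operatorname{dist}(p_j,x_i)\le t$ for all $j<i$. Bourneuf and Pilipczuk [5, Theorem 1.2] prove that, in an edge-weighted graph with no $K_g$ minor, every $\epsilon$-ladder has length at most $2^{(g/\epsilon)^{O(g)}}$.

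Start from $F=\emptyset$. Repeatedly name the two witnesses $p_i$ and $x_i$, and add $p_i$ to $F$. This produces an $\epsilon$-ladder of length $D(t,(1+\epsilon)t)$, so the depth is bounded.

In both cases Theorem 2.3 completes the proof. $\square$

### 4.3 Geodesic Distance and the Optimal Basis

We return to geodesic distance in a general connected complex. Define the diameter of a class as the least diameter of its cycles.

**Theorem 4.5.** *Let all edges have unit length.*

1. *For every $d\ge1$, the diameter of a given class is NP-hard to approximate within any factor less than 2.*
2. *For $d\ge2$, the same holds for the minimal sum of diameters of a homology basis.*
3. *For $d=1$, a basis minimizing this sum can be computed in polynomial time.*

*Proof.* Take the complex in the proof of Theorem 4.2(2), for a formula in which no clause contains complementary literals. Add an edge between every two nonadjacent vertices, unless they represent complementary literals. Such pairs are then at distance 2, and all other pairs are at distance 1.

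The new edges lie in no triangle, so the cycles in the given class are unchanged. Its diameter is 1 if the formula is satisfiable, and 2 otherwise. This proves (1). For $d\ge2$ this class remains the only nontrivial $d$-dimensional class, which proves (2).

For (3), we use Horton's candidates [14]: for every vertex $p$, take the fundamental cycles of a shortest-path tree rooted at $p$. Let $z$ be a cycle of diameter $\delta$, and let $p$ be one of its vertices. Then $z$ is the sum of the fundamental cycles of its non-tree edges. Each of these lies on a closed walk of length at most $2\delta+1$, and so has diameter at most $\delta$.

Thus, for every $\delta$, the candidates of diameter at most $\delta$ span the same subspace of homology as all classes of diameter at most $\delta$. The greedy algorithm, applied to the candidates in order of diameter, therefore returns an optimal basis. $\square$

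## 5 Future Problems

**(1)** Corollary 3.3 uses level $O(\log^3N)$, while a constant level suffices in Theorem 4.4. For which objective functions can the optimal ratio be approached in polynomial time?

**(2)** The degree enters only through Lemma 3.4. Is ball search optimal for all subadditive objective functions?

**(3)** The hardness proof lets many vertices share a position. Is there a comparable canonical algorithm when each simplex is charged separately?

## Appendix A: Ball Search

The first two loops below do not read the complex. Their output can be reused for every instance over $X$.

```
Ball-Search(K, z0, t, u, k)
Goal:    find a cycle of cost at most u homologous to z0.
Input:   an instance over X, thresholds t <= u, and a level k.
Output:  such a cycle, or failure. Failure cannot occur
         when opt <= t and k >= D(t,u).

for each F in X with |F| <= k+1:
    deep[F,0] = ( cost(F) <= t )

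balls = empty list
for j = 0,...,k:
    for each F with |F| + j <= k:
        P = { x in X : deep[F+x, j] }
        deep[F,j+1] = ( cost(P) > u )
        if cost(P) <= u: append P to balls

for each P in balls:
    if some chain c makes z0 + boundary(c) vanish outside K[P]:
        return z0 + boundary(c)

return failure
```
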